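\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\stab}{\mathrm{s}}
\newcommand{\regstab}{\mathrm{rs}}
\newcommand{\coroots}{\mathrm{coroots}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Gad}{G^{\mathrm{ad}}}
\newcommand{\Lad}{\Lambda^{\mathrm{ad}}}
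\newcommand{\gLie}{\mathfrak{g}}
\newcommand{\tLie}{\mathfrak{t}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[The criterion for Poincar\'e families]{A short proof of the criterion for Poincar\'e families of $G$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
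Fix a smooth projective curve and a reductive group $G$, in any characteristic. Biswas and Hoffmann determined the order of the class that obstructs Poincar\'e families on the moduli space of regularly stable $G$-bundles, both generically and globally. We give a shorter proof under the same hypotheses. It is uniform in the root system, and it needs neither loop groups nor a description of the Picard group of the moduli stack.
\end{abstract}

\maketitle

\section{Introduction}

Consider stable vector bundles of rank $n$ and degree $d$ on a complex curve of genus $g \geq 2$. Their moduli space carries a Poincar\'e bundle exactly when $n$ and $d$ are coprime. The non-existence is due to Newstead \cite{Ne} for $d = 0$, and in general to Ramanan \cite{Ra}, who proved it over every non-empty open subset. Balaji, Biswas, Nagaraj and Newstead \cite{BBNN} treated topologically trivial principal bundles under almost simple complex groups.

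Biswas and Hoffmann \cite{BH} settled the question for every reductive group $G$, topological type and characteristic. The obstruction is the class of a gerbe banded by the center of $G$. They computed its order at the generic point for $g \geq 3$, and over the whole regularly stable locus for $g \geq 4$. This paper gives a simpler proof of these results, which are recalled as Theorems \ref{thm:generic} and \ref{thm:global}.

The formal part of the argument, in Section \ref{sec:gerbes}, is taken over from \cite{BH}. It requires two substantial inputs, and we prove both directly.

The first input is that few bundles have non-central automorphisms (Theorem \ref{thm:rs}). In \cite{BH}, this is deduced by showing that the adjoint bundle has only scalar endomorphisms. That takes a classification of two-dimensional modules over a Borel subgroup $B$, a theorem of Raynaud on Frobenius, and separate arguments for characteristic $2$ and for $G_2$. We keep their idea of testing on $B$-bundles of minuscule type. But we observe that it is enough to exclude \emph{nilpotent} endomorphisms, and for this the simple roots suffice; see Section \ref{sec:borel}. The step in which non-zero extension classes force an automorphism into the center is also found in work of Braverman, Kazhdan, Polishchuk and Wong \cite{BKPW}.

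The second input is the list of characters by which the center acts on line bundles over the moduli stack (Proposition \ref{prop:weights}). In \cite{BH}, it is read off from the computation of the whole Picard group in \cite{pic}, which rests on Faltings' theory of algebraic loop groups \cite{Fa03}. We bound the list from above with one family of Hecke lines, in Section \ref{sec:hecke}. We then realize all of it by taking roots of a determinant of cohomology, in Section \ref{sec:weights}. Hecke lines go back to Narasimhan and Ramanan \cite{NR}, and the form $\beta$ below is a version of the one in \cite[Section 3]{pic}. Topological methods for these line bundles were used by Teleman \cite{Te}, and the passage from characteristic $0$ to $p$ is a standard device; compare \cite{Fa09}. For even forms, Fringuelli and Viviani \cite{FV1} have a different construction, by descent from $B$-bundles. They study weights for families of curves in \cite{FV3}.

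No result of \cite{BH} or \cite{pic} is assumed. The general Lemmas \ref{lemma:stable}, \ref{lemma:extend} and \ref{lemma:gerbe} also occur in \cite{BH}, and we include their short proofs.

\section{Stable bundles and their automorphisms} \label{sec:rs}

We work over an algebraically closed field $k$. Fix a connected smooth projective curve $C$ of genus $g \geq 2$, with Jacobian $J$, and a point $c \in C(k)$. Let $G$ be a connected reductive group with scheme-theoretic center $Z$, and put $\Gad := G/Z$. Choose a maximal torus and a Borel subgroup $T \subseteq B \subseteq G$. They determine the lattice $\Lambda := \Hom(\Gm, T)$, its coroot sublattice $\Lambda_{\coroots}$, the Weyl group $W$, the set of roots $\Phi$, and the simple roots $\alpha_1, \ldots, \alpha_l$.

For a smooth affine group $H$, the stack $\calM_H$ of $H$-bundles on $C$ is algebraic and smooth, of dimension $-\chi(\ad F)$ at a bundle $F$. The connected components $\calM_G^d$ of $\calM_G$ correspond to the elements $d$ of $\pi_1(G) := \Lambda/\Lambda_{\coroots}$ \cite{pi0}. A $T$-bundle $L$ has type $\eps \in \Lambda$ if, for each character $\chi$, the associated line bundle $L_{\chi}$ has degree $\langle \chi, \eps \rangle$. Let $\calM_B^{\eps}$ be the inverse image of $\calM_T^{\eps}$ in $\calM_B$. Both stacks map to $\calM_G^d$ if $\eps$ lifts $d$.

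We fix $d$, and a lift $\delta \in \Lambda$ of minimal length for some $W$-invariant Euclidean norm. Since $|\delta - \alpha^{\vee}|^2 = |\delta|^2 + (1 - \langle \alpha, \delta \rangle) |\alpha^{\vee}|^2$, we have
\begin{equation} \label{eq:minuscule}
  \langle \alpha, \delta \rangle \in \{-1, 0, 1\} \qquad \text{for all } \alpha \in \Phi.
\end{equation}

A $G$-bundle is \emph{stable} if $\deg(\ad F) < 0$ for each reduction $F$ to a maximal proper parabolic subgroup. By \cite{GLSS, GLSS2}, the stable bundles of type $d$ form an open substack $\calM_G^{d,\stab} = [X/H]$, with $X$ quasi-projective and $H$ reductive. Their coarse moduli scheme is a GIT-quotient $X \to \frakM_G^{d,\stab}$ whose fibers are the orbits.

\begin{lemma} \label{lemma:stable}
The bundles that are not stable have codimension $\geq g-1$ in $\calM_G^d$.
\end{lemma}
\begin{proof}
Each generic point of their locus comes from a component of $\calM_P$ on which $\deg(\ad F) \geq 0$, for a parabolic subgroup $P \neq G$. Such a component has dimension at most $(g-1) \dim P$. As $\calM_P \to \calM_G$ is representable, so has the closure of its image. But $\dim \calM_G^d = (g-1) \dim G$.
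\end{proof}

\begin{definition}
We call a $G$-bundle $E$ \emph{regularly stable} if it is stable and $\Aut(E) = Z$ as group schemes.
\end{definition}

\begin{theorem} \label{thm:rs}
Suppose $g \geq 3$.
\begin{itemize}
\item[i)] The regularly stable bundles form a non-empty open substack $\calM_G^{d,\regstab}$ of $\calM_G^d$. It is a gerbe with band $Z$ over an open subscheme $\frakM_G^{d,\regstab} \subseteq \frakM_G^{d,\stab}$.
\item[ii)] For $g \geq 4$, every divisor in $\calM_G^d$ meets $\calM_G^{d,\regstab}$.
\end{itemize}
\end{theorem}

The next two sections provide the tools for the proof, which follows in Section \ref{sec:proof}.

\section{Good $B$-bundles} \label{sec:borel}

Let $B_i = \Ga \rtimes T$ be the quotient of $B$ by the root subgroups of the positive roots other than $\alpha_i$. A $B_i$-bundle amounts to a $T$-bundle $L$ and a torsor under $L_{\alpha_i}$. So each $B$-bundle $F$ determines a $T$-bundle $L$ and classes $\xi_i \in \rmH^1(C, L_{\alpha_i})$.

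\begin{definition}
The $B$-bundle $F$ is \emph{good} if
\begin{itemize}
\item[(a)] $\Hom(L_{\alpha}, L_{\alpha'}) = 0$ for all distinct $\alpha, \alpha' \in \Phi \cup \{0\}$, and
\item[(b)] $\xi_i \neq 0$ for $i = 1, \ldots, l$.
\end{itemize}
\end{definition}

\begin{lemma} \label{lemma:codim}
The good bundles form an open substack of $\calM_B^{\delta}$ whose complement has codimension $\geq g-2$.
\end{lemma}
\begin{proof}
The morphisms $\calM_B \to \calM_{B_i} \to \calM_T$ are smooth, since they are surjective on the spaces $\rmH^1(C, \ad)$. We may therefore study (a) on $\calM_T$, and (b) on $\calM_{B_i}$.

Put $\chi := \alpha' - \alpha \neq 0$. The homomorphism $\chi: \Lambda \otimes J \to J$ is surjective, so $L \mapsto L_{\chi}$ is a flat morphism from $\calM_T^{\delta}$ to the Picard scheme of $C$. By \eqref{eq:minuscule}, $\deg L_{\chi} \leq 2$, and the effective classes of such a degree have dimension $\leq 2$. Hence (a) fails on a closed set of codimension $\geq g-2$.

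Where (a) holds, $\rmH^0(C, L_{\alpha_i}) = 0$. Over this locus, $\calM_{B_i}$ is thus a vector bundle with fibers $\rmH^1(C, L_{\alpha_i})$, of rank $g - 1 - \langle \alpha_i, \delta \rangle \geq g-2$. The equation $\xi_i = 0$ defines its zero section.
\end{proof}

If $G$ is of adjoint type, then $\Ad: G \to \GL(\gLie)$ is a closed embedding. Moreover, the $\alpha_i$ are then a basis of $\Hom(T, \Gm)$. So their differentials $d\alpha_i$ are coordinates on the Lie algebra $\tLie$ of $T$, in every characteristic.

\begin{lemma} \label{lemma:good}
Let $G$ be of adjoint type, and let $E$ be the $G$-bundle induced by a good $B$-bundle $F$. Then
\begin{itemize}
\item[i)] $\rmH^0(C, \ad E) = 0$,
\item[ii)] the vector bundle $\ad E$ has no non-zero nilpotent endomorphism, and
\item[iii)] the group scheme $\Aut(E)$ is trivial.
\end{itemize}
\end{lemma}
\begin{proof}
Filtering $\gLie$ by the height of roots gives a decreasing filtration $(A^n)$ of $\ad E$. Here $\gr^0 = \tLie \otimes \calO_C$, and for $n \neq 0$, $\gr^n$ is the sum of the $L_{\alpha}$ with $\alpha$ of height $n$. Up to sign, the connecting map of $0 \to \gr^1 \to A^0/A^2 \to \gr^0 \to 0$ is
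\begin{equation*}
  \partial: \tLie \longrightarrow \bigoplus_i \rmH^1(C, L_{\alpha_i}), \qquad h \longmapsto \big( d\alpha_i(h) \, \xi_i \big)_i.
\end{equation*}
It is injective by (b). Since $\rmH^0(C, \gr^n) = 0$ for $n \neq 0$ by (a), part (i) follows.

By (a), we also have $\Hom(\gr^m, \gr^n) = 0$ for $m \neq n$. So every endomorphism $\phi$ of $\ad E$ preserves the filtration, and is determined by $\gr \phi$. Again by (a), $\gr \phi$ consists of some $\phi_0 \in \End(\tLie)$ and of a scalar $\phi_{\alpha}$ on each $L_{\alpha}$. As $\phi$ commutes with $\partial$, condition (b) gives
\begin{equation} \label{eq:phi}
  d\alpha_i \circ \phi_0 = \phi_{\alpha_i} \, d\alpha_i \qquad \text{for all } i.
\end{equation}
Hence $\phi \mapsto (\phi_{\alpha})$ embeds the algebra $\End(\ad E)$ into $k^{\Phi}$. This proves (ii).

Now let $\phi = \Ad(\sigma)$ for an automorphism $\sigma$ of $E$. Trivialize $F$ at $c$. Then $\sigma(c) \in G(k)$ preserves the filtration of $\gLie$, so it lies in $B$ by the Bruhat decomposition. If $t$ is its image in $T$, then $\phi_0 = \id$ and $\phi_{\alpha} = \alpha(t)$. By \eqref{eq:phi}, all $\alpha_i(t)$ equal $1$. Thus $t = 1$, $\phi = \id$ and $\sigma = 1$. Since the Lie algebra of $\Aut(E)$ vanishes by (i), we obtain (iii).
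\end{proof}

The bundle $E$ need not be stable. Part (ii) allows us to pass to nearby bundles.

\begin{proposition} \label{prop:V}
There is an open substack $\calV \subseteq \calM_G$ on which $\Aut(E) = Z$, and which contains all bundles induced by good $B$-bundles.
\end{proposition}
\begin{proof}
The kernel of $\Aut(E) \to \Aut(E/Z)$ is $Z$, and $F/Z$ is good if $F$ is. So we may assume that $G$ is of adjoint type.

Properties (i) and (ii) of Lemma \ref{lemma:good} are open conditions on geometric points of $\calM_G$. For (i), this is semicontinuity. For (ii), the nilpotent endomorphisms form a closed cone over $\calM_G$, whose projectivization is proper. Let $\calV'$ be the open substack where both hold. The affine group scheme $\Aut$ over $\calV'$ has finite \'etale fibers by (i). We check that it is proper.

Let $E$ be a point of $\calV'$ over a discrete valuation ring with uniformizer $\varpi$. An automorphism $\sigma$ of its generic fiber has finite order $n$. Write $\Ad(\sigma) = \varpi^{-m} \phi$, with $\phi \in \End(\ad E)$ and $m \geq 0$ minimal. Then $\phi^n = \varpi^{mn}$. If $m$ were positive, $\phi$ would be non-zero and nilpotent on the closed fiber, against (ii). So $\Ad(\sigma)$ extends to an automorphism of $\ad E$. As $\Ad$ is a closed embedding, $\sigma$ extends as well.

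Thus $\Aut$ is finite over $\calV'$. By Nakayama's lemma, the locus $\calV$ where its fiber is trivial is open. Lemma \ref{lemma:good} shows that it contains the required bundles.
\end{proof}

\section{Hecke lines} \label{sec:hecke}

Let $\calL$ be a line bundle on $\calM_G^d$, and let $\eps \in \Lambda$ be any lift of $d$. We write $\calL[L]$ for the fiber of $\calL$ at the $G$-bundle induced by a $T$-bundle $L$, and likewise in families. The pullback of $\calL$ to $\calM_T^{\eps}$ has two discrete invariants.

The first is the character $w_{\eps} = w_{\eps}(\calL)$ by which $T = \Aut(L)$ acts on $\calL[L]$. It is the same for all $L$ of type $\eps$, since $\calM_T^{\eps}$ is connected. For $s \in W$, the $G$-bundles induced by $L$ and $s_* L$ are isomorphic, in such a way that $t \in T$ corresponds to $s(t)$. Hence
\begin{equation} \label{eq:weyl}
  w_{s(\eps)} = s(w_{\eps}).
\end{equation}

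The second takes values in the group of correspondences
\begin{equation*}
  \Corr := \Pic(C \times C) \big/ \big( \mathrm{pr}_1^* \Pic(C) + \mathrm{pr}_2^* \Pic(C) \big).
\end{equation*}
This group is isomorphic to $\End(J)$, with the diagonal $\Delta$ corresponding to the identity \cite[\S 6]{Mi}. The non-zero ring $\End(J)$ is free of finite rank over $\Z$ \cite[\S 19]{Mu}, so it contains no rational numbers other than integers. Therefore $\Z \Delta \cong \Z$, and $\Corr/\Z \Delta$ is torsion-free.

For $\lambda \in \Lambda$ and $x \in C$, put $L(\lambda x) := L \otimes \lambda_* \calO_C(x)$. Let $\beta_{\eps}(\lambda, \mu) \in \Corr$ be the class of the line bundle
\begin{equation*}
  (x, y) \longmapsto \calL \big[ \calO \big( \lambda x + \mu y + (\eps - \lambda - \mu) c \big) \big],
\end{equation*}
where $\calO$ is the trivial $T$-bundle. Exchanging $\lambda$ and $\mu$ transposes this class. Furthermore, $\beta_{\eps}$ is bilinear. To see this, form the analogous line bundle on $C^3$ from $\lambda x + \lambda' x' + \mu y$. By the theorem of the cube \cite[\S 6]{Mu}, it is the tensor product of the pullbacks of its restrictions to $x = c$, $x' = c$ and $y = c$, up to bundles coming from single factors. Now set $x' = x$.

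\begin{lemma} \label{lemma:hecke}
For each root $\alpha$, there is an integer $m = m_{\alpha}(\calL, \eps)$ such that
\begin{itemize}
\item[i)] $w_{\eps} = w_{\eps - \alpha^{\vee}} + m \alpha$,
\item[ii)] $\beta_{\eps}(\alpha^{\vee}, \mu) = m \langle \alpha, \mu \rangle \Delta$ for all $\mu \in \Lambda$, and
\item[iii)] each $T$-bundle of type $\eps - \alpha^{\vee}$ is joined to a $T$-bundle of type $\eps$ by a morphism $\PP^1 \to \calM_G^d$ along which $\calL$ has degree $-m$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\rho_{\alpha}: \SL_2 \to G$ be the homomorphism attached to $\alpha$. It intertwines conjugation by $\diag(\alpha(t), 1)$ with conjugation by $t \in T$. So we have a homomorphism
\begin{equation*}
  \{ (h, t) \in \GL_2 \times T : \det h = \alpha(t) \} \longrightarrow G, \quad (h, t) \longmapsto \rho_{\alpha} \big( h \diag(\alpha(t), 1)^{-1} \big) \, t.
\end{equation*}
It attaches a $G$-bundle to each $T$-bundle $L$ endowed with a rank two vector bundle $V$ and an isomorphism $\det V \cong L_{\alpha}$. For $V = L_{\alpha} \oplus \calO_C$, this $G$-bundle is induced by $L$. For $V = L_{\alpha}(x) \oplus \calO_C(-x)$, it is induced by $L(\alpha^{\vee} x)$.

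Both of these $V$ are subsheaves of $L_{\alpha}(x) \oplus \calO_C$ with quotient of length one at $x$. All such subsheaves have determinant $L_{\alpha}$, canonically. As $(x, L)$ varies in the connected stack $C \times \calM_T^{\eps - \alpha^{\vee}}$, they are parametrized by the $\PP^1$-bundle of rank one quotients of $Q \oplus \calO$, where $Q := L_{\alpha}(x)|_x$. This $\PP^1$-bundle therefore maps to $\calM_G^d$.

The pullback of $\calL$ to it is $\calO(-m)$ tensored with a line bundle from the base, for some $m \in \Z$. This gives (iii). Our two choices of $V$ are sections along which $\calO(1)$ restricts to $Q$ and to $\calO$, respectively. Comparing them yields an isomorphism
\begin{equation*}
  \calL[L(\alpha^{\vee} x)] \cong \calL[L] \otimes Q^{\otimes m} \qquad \text{over } C \times \calM_T^{\eps - \alpha^{\vee}}.
\end{equation*}
Since $T$ acts on $Q$ by $\alpha$, part (i) follows. For (ii), substitute the family $L = \calO(\mu y + (\eps - \alpha^{\vee} - \mu) c)$. Then $\calL[L]$ depends only on $y$, and $Q$ has class $\langle \alpha, \mu \rangle \Delta$.
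\end{proof}

\section{Proof of Theorem \ref{thm:rs}} \label{sec:proof}

\begin{proof}[Proof of (i)]
By Lemma \ref{lemma:codim}, the open substack $\calV$ of Proposition \ref{prop:V} meets the irreducible stack $\calM_G^d$. By Lemma \ref{lemma:stable}, it meets $\calM_G^{d,\stab}$. So regularly stable bundles of type $d$ exist.

The rest is general invariant theory for $\calM_G^{d,\stab} = [X/H]$. The stabilizer dimension and the fiber dimension of $X \to \frakM_G^{d,\stab}$ are upper semicontinuous, with sum $\dim H$. Hence $\dim \Aut(E)$ is constant on $\calM_G^{d,\stab}$, and so equals $\dim Z$. Rigidification \cite[Theorem 5.1.5]{ACV} makes $\calM_G^{d,\stab}$ a gerbe with band $Z$ over an algebraic stack $\calN$, whose automorphism groups are the finite group schemes $\Aut(E)/Z$.

Being a GIT-quotient, $\frakM_G^{d,\stab}$ is an adequate moduli space of $\calM_G^{d,\stab}$ \cite[Theorem 9.1.4]{Al}, and hence of $\calN$. A stack with quasi-finite separated diagonal and an adequate moduli space has finite inertia \cite[Theorem 8.3.2]{Al}. So the points of $\calN$ with trivial automorphism group form an open algebraic space. It is the inverse image of an open subscheme $\frakM_G^{d,\regstab}$, because $\calN \to \frakM_G^{d,\stab}$ is a homeomorphism. Finally, an algebraic space is isomorphic to its adequate moduli space \cite[Theorem 4.3.1]{Al}.
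\end{proof}

\begin{proof}[Proof of (ii)]
Suppose that a prime divisor $D \subseteq \calM_G^d$ misses $\calM_G^{d,\regstab}$. Its generic point is stable by Lemma \ref{lemma:stable}, so $D$ misses $\calV$. By Lemma \ref{lemma:codim}, the inverse image of $D$ in $\calM_B^{\delta}$ has codimension $\geq 2$. It is locally given by one equation, so it is empty. In particular, $D$ misses the image of $\calM_T^{\delta}$.

Put $\calL := \calO(D)$. If $D$ misses the image of $\calM_T^{\eps}$, then $\beta_{\eps} = 0$, so $m = 0$ for every root $\alpha$ by Lemma \ref{lemma:hecke}.ii. The lines in Lemma \ref{lemma:hecke}.iii then have degree zero and do not lie in $D$, so they miss $D$. Thus $D$ misses the image of $\calM_T^{\eps - \alpha^{\vee}}$ as well. By induction, no bundle in $D$ is induced by a $T$-bundle.

However, every $G$-bundle on $C$ has a reduction to $B$ \cite{DS}. Conjugation by a regular dominant cocharacter degenerates that reduction to its $T$-bundle. As $D$ is closed and non-empty, this is a contradiction.
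\end{proof}

\section{The obstruction class} \label{sec:obstruction}

Assume $g \geq 3$. The gerbe $\pi: \calM_G^{d,\regstab} \to \frakM_G^{d,\regstab}$ has a class
\begin{equation*}
  \psi_G^d \in \rmH^2(\frakM_G^{d,\regstab}, Z).
\end{equation*}
We use fppf cohomology. It agrees with \'etale cohomology if $Z$ is smooth, and it is the way to read the statements of \cite{BH} if $Z$ is not. A \emph{Poincar\'e family} over an open subscheme $U \subseteq \frakM_G^{d,\regstab}$ is a $G$-bundle on $C \times U$ whose classifying map is the inclusion of $U$. This is a section of $\pi$ over $U$, so it exists precisely when $\psi_G^d|_U = 0$.

The cocharacter lattices of $G' := [G, G]$, $\bar{G} := G/Z^0$ and $\Gad$ form a chain
\begin{equation*}
  \Lambda_{\coroots} \subseteq \Lambda' \subseteq \bar{\Lambda} \subseteq \Lad,
\end{equation*}
where $Z^0$ is the largest torus in $Z$. Here $\Lambda'$ is the saturation of $\Lambda_{\coroots}$ in $\Lambda$, and $\bar{\Lambda}$ is the image of $\Lambda$ in $\Lad$. Let $q$ be an even $W$-invariant symmetric bilinear form $\Lambda_{\coroots} \times \Lambda_{\coroots} \to \Z$, extended to a rational form on $\Lad$. Invariance under the reflection $s_{\alpha}$ means that
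\begin{equation} \label{eq:reflection}
  q(\alpha^{\vee}, \_) = \tfrac{1}{2} q(\alpha^{\vee}, \alpha^{\vee}) \, \alpha.
\end{equation}
So $q$ induces a pairing $\bar{q}: \pi_1(\Gad) \times \pi_1(\Gad) \to \Q/\Z$.

\begin{definition}[\cite{BH}]
Let $\Psi'(G)$ be the group of those pairings $\bar{q}$ that vanish on $\pi_1(\bar{G}) \times \pi_1(G')$. With $\bar{d} \in \pi_1(\bar{G})$ the image of $d$, put
\begin{equation*}
  \ev_G^d: \Psi'(G) \longrightarrow \Hom \big( \pi_1(\Gad)/\pi_1(G'), \Q/\Z \big), \qquad \bar{q} \longmapsto \bar{q}(\bar{d}, \_).
\end{equation*}
\end{definition}

\begin{theorem}[Biswas--Hoffmann] \label{thm:generic}
For $g \geq 3$, the restriction of $\psi_G^d$ to the generic point of $\frakM_G^{d,\regstab}$ has order equal to the exponent of $\coker(\ev_G^d)$.
\end{theorem}

\begin{theorem}[Biswas--Hoffmann] \label{thm:global}
For $g \geq 4$, the class $\psi_G^d$ has order equal to the least common multiple of the exponents of $\coker(\ev_G^d)$ and $\Hom(Z/Z^0, \Gm)$.
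\end{theorem}

\begin{corollary}
For $g \geq 3$, some non-empty open subscheme of $\frakM_G^{d,\regstab}$ carries a Poincar\'e family if and only if $\ev_G^d$ is onto. For $g \geq 4$, all of $\frakM_G^{d,\regstab}$ carries one if and only if $\ev_G^d$ is onto and $Z$ is a torus.
\end{corollary}

We will prove the theorems in Section \ref{sec:gerbes}, using integral forms on $\Lambda$. Call a symmetric bilinear form $b: \Lambda \times \Lambda \to \Z$ \emph{admissible} if
\begin{equation} \label{eq:admissible}
  b(\alpha^{\vee}, \_) \in \Z \alpha \qquad \text{for all } \alpha \in \Phi.
\end{equation}
As in \eqref{eq:reflection}, this says that $b$ is $W$-invariant, and even on $\Lambda_{\coroots}$. Any bilinear map $\Lambda' \times \Lambda \to \Z$ that is symmetric on $\Lambda'$ and satisfies \eqref{eq:admissible} extends to an admissible form: write $\Lambda = \Lambda' \oplus \Lambda''$, and extend by symmetry and by zero on $\Lambda'' \times \Lambda''$. Put
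\begin{equation*}
  \Gamma := \big\{ (\chi + b(\delta, \_))|_Z : \chi \in \Hom(G, \Gm), \ b \text{ admissible} \big\} \subseteq \Hom(Z, \Gm).
\end{equation*}

\begin{lemma} \label{lemma:Gamma}
The groups $\Hom(Z, \Gm)/\Gamma$ and $\coker(\ev_G^d)$ are isomorphic.
\end{lemma}
\begin{proof}
We have $\Hom(Z, \Gm) = \Hom(\Lambda, \Z)/\Hom(\Lad, \Z)$ and $\Hom(G, \Gm) = \Hom(\Lambda/\Lambda', \Z)$. So the characters of $Z$ modulo those of $G$ form the group
\begin{equation*}
  \Hom(\Lambda', \Z)/\Hom(\Lad, \Z) = \Hom(\Lad/\Lambda', \Q/\Z),
\end{equation*}
which is the target of $\ev_G^d$. Now $\bar{q} \in \Psi'(G)$ if and only if $q$ is integral on $\Lambda' \times \bar{\Lambda}$. By \eqref{eq:reflection} and the extension just described, the resulting maps $\Lambda' \times \Lambda \to \Z$ are exactly the restrictions of the admissible forms $b$. The class of $b(\delta, \_)$ is then $\ev_G^d(\bar{q})$.
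\end{proof}

\section{Weights of line bundles} \label{sec:weights}

The group $Z$ acts on all $G$-bundles. It therefore acts on any line bundle over a non-empty open substack of $\calM_G^d$, through a character called the \emph{weight}. For $\calL \in \Pic(\calM_G^d)$, the weight is $w_{\delta}(\calL)|_Z$.

\begin{proposition} \label{prop:weights}
The weights of the line bundles on $\calM_G^d$ are exactly the elements of $\Gamma$.
\end{proposition}

We first record two lemmas.

\begin{lemma} \label{lemma:extend}
Let $\calX$ be a regular algebraic stack that is a countable union of noetherian open substacks, and let $\calU \subseteq \calX$ be open. Then $\Pic(\calX) \to \Pic(\calU)$ is surjective. It is bijective if $\calX \setminus \calU$ has codimension $\geq 2$.
\end{lemma}
\begin{proof}
If $\calX$ is noetherian, extend a given line bundle to a coherent sheaf \cite[Corollaire 15.5]{LMB}. On the components that meet $\calU$, its double dual is reflexive of rank one, hence invertible. In general, extend over the noetherian open substacks one after the other. Injectivity holds because trivializations extend across codimension two.
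\end{proof}

For a $G$-module $V$, put $b_V := \sum \mu \otimes \mu$, the sum over the $T$-weights $\mu$ of $V$ with multiplicities. Let $E(V)$ be the vector bundle associated with a $G$-bundle $E$. Both notations extend to virtual $G$-modules.

\begin{lemma} \label{lemma:topology}
Let $k = \CC$. Suppose that $b_V = N b$ for a virtual $G$-module $V$, an admissible form $b$ and an integer $N$. If $E$ is a topological $G$-bundle on a product $Y$ of two closed connected oriented surfaces, then $\int_Y \ch_2 E(V) \in N \Z$.
\end{lemma}
\begin{proof}
The K\"unneth formula gives a basis $(x_i)$ of $\rmH^2(Y, \Z)$ with all $x_i^2 = 0$. If $E$ is induced by the $T$-bundle with Chern class $\sum x_i \otimes \lambda_i \in \rmH^2(Y, \Lambda)$, then
\begin{equation*}
  \ch_2 E(V) = \frac{1}{2} \sum_{\mu} \Big( \sum_i \langle \mu, \lambda_i \rangle x_i \Big)^2 = N \sum_{i<j} b(\lambda_i, \lambda_j) \, x_i x_j.
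\end{equation*}
Likewise, a $G$-bundle on $S^4$ that is induced along $\rho_{\alpha}$ by an $\SL_2$-bundle with second Chern class $c_2$ has $\ch_2 = -\frac{N}{2} b(\alpha^{\vee}, \alpha^{\vee}) c_2$. In both cases, the integral lies in $N \Z$.

The general case reduces to these two by classical facts: $\pi_2(G) = 0$, and $\pi_3(G)$ is generated by the images of $\pi_3(\SL_2)$ under the $\rho_{\alpha}$ \cite[Chapter III, \S 10]{BS}. By the first fact, $G$-bundles on the $3$-skeleton of $Y$ are classified by their class in $\rmH^2(\_, \pi_1(G))$. The map $\rmH^2(Y, \Lambda) \to \rmH^2(Y, \pi_1(G))$ is onto, as $Y$ has torsion-free homology. So $E$ agrees on the $3$-skeleton with a bundle $E'$ induced by a $T$-bundle on $Y$. On the single $4$-cell of $Y$, they differ by an element of $\pi_3(G)$, that is, by a $G$-bundle $E''$ on $S^4$. The integral for $E$ is the sum of those for $E'$ and $E''$. The last one is additive on $\pi_3(G)$, so the second fact finishes the proof.
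\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weights}]
\emph{Every weight lies in $\Gamma$.} Given $\calL$, apply Lemma \ref{lemma:hecke} with $\eps = \delta$. By its part (ii), $\beta_{\delta}$ maps $\Lambda_{\coroots} \times \Lambda$ into $\Z \Delta$. Since $\Corr/\Z \Delta$ is torsion-free, $\beta_{\delta}$ even maps $\Lambda' \times \Lambda$ into $\Z \Delta \cong \Z$. This map is symmetric on $\Lambda'$, so it extends to an admissible form $b$ with $b(\alpha^{\vee}, \_) = m_{\alpha} \alpha$. We claim that
\begin{equation*}
  \langle w_{\delta}, \alpha^{\vee} \rangle = b(\delta, \alpha^{\vee}) \qquad \text{for all } \alpha \in \Phi.
\end{equation*}
By \eqref{eq:minuscule}, we may assume $\langle \alpha, \delta \rangle \in \{0, 1\}$, replacing $\alpha$ by $-\alpha$ if necessary. If $\langle \alpha, \delta \rangle = 0$, then $s_{\alpha}$ fixes $\delta$, hence $w_{\delta}$ by \eqref{eq:weyl}, and both sides vanish. If $\langle \alpha, \delta \rangle = 1$, then $s_{\alpha}(\delta) = \delta - \alpha^{\vee}$. So \eqref{eq:weyl} and Lemma \ref{lemma:hecke}.i give $s_{\alpha}(w_{\delta}) = w_{\delta} - m_{\alpha} \alpha$, and both sides equal $m_{\alpha}$. Thus $w_{\delta} - b(\delta, \_)$ vanishes on all coroots, and is a character of $G$.

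\smallskip
\emph{Every element of $\Gamma$ is a weight.} A character $\chi$ of $G$ restricts to the weight of the line bundle $E \mapsto (\chi_* E)|_c$. So let $b$ be admissible, and let $E_0$ be the $G$-bundle induced by $\calO(\delta c)$. By Lemma \ref{lemma:extend}, it suffices to find a line bundle on a quasi-compact open neighborhood $\calU$ of $E_0$ such that $T$ acts by $b(\delta, \_)$ on its fiber at $E_0$.

Suppose first that $k = \CC$. The $W$-invariant symmetric forms on $\Lambda \otimes \Q$ are spanned by the Killing forms of the simple factors and the squares of the characters of $G$. Hence $N b = b_V$ for some $N \geq 1$ and some virtual $G$-module $V$. Choose a line bundle $\kappa$ of degree $g-1$ on $C$, and consider on $\calU$ the line bundle
\begin{equation*}
  \calD: E \longmapsto \det \mathrm{R}\Gamma(C, E(V) \otimes \kappa).
\end{equation*}
By Riemann--Roch, $T$ acts on its fiber at $E_0$ by $\sum \langle \mu, \delta \rangle \mu = N b(\delta, \_)$. As $\Hom(T, \Gm)$ is torsion-free, any $eN$-th root of $\calD^{\otimes e}$, for any $e \geq 1$, will do.

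To find one, we replace $\calU$ by a variety. The usual Quot scheme construction gives $\calU = [X/\GL_n]$, for a linearized action on a smooth quasi-projective variety $X$. Let $M$ be the variety of $n \times (n+1)$ matrices of rank $n$. Then $S := (X \times M)/\GL_n$ is a smooth quasi-projective variety. It is open in a vector bundle over $\calU$, with complement of codimension two. So $\Pic(S) = \Pic(\calU)$.

On $S$, the Grothendieck--Riemann--Roch theorem reads $c_1(\calD) = \int_C \ch_2 E(V)$ in $\rmH^2(S, \Q)$, because $\ch(\kappa)$ cancels the Todd class of $C$. The group $\rmH_2(S, \Z)$ is generated by images of closed oriented surfaces, so $c_1(\calD)$ maps it into $N \Z$ by Lemma \ref{lemma:topology}. Thus $c_1(\calD)$ is divisible by $N$ up to torsion, and $c_1(\calD^{\otimes e})$ is divisible by $eN$ in $\rmH^2(S, \Z)$ for some $e \geq 1$. By the Kummer sequence, $c_1$ embeds $\Pic(S)/eN$ into the \'etale cohomology group $\rmH^2(S, \mu_{eN})$. This group equals the singular cohomology $\rmH^2(S, \Z/eN)$ \cite[Expos\'e XI, Th\'eor\`eme 4.4]{SGA4}. So the required root exists.

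Other fields follow by specialization, since a character of $T$ is constant in a connected family. If $k$ has characteristic $0$, then $C$, $c$, $G$ and $\calU$ come from a countable algebraically closed subfield $k_0$, which we embed into $\CC$. The line bundle over $\CC$ is defined over a finitely generated $k_0$-subalgebra. Specialize it at a $k_0$-point, and extend scalars to $k$.

If $k$ has characteristic $p$, lift $(C, c)$ to the ring $R$ of Witt vectors of $k$ \cite[Expos\'e III, \S 7]{SGA1}, and $G$ to a split reductive group over $R$. The moduli stack is smooth over $R$, and $E_0$ is an $R$-point of it. Let $\calU$ be a quasi-compact open neighborhood of this point. By the previous case, the line bundle exists on $\calU_K$ for some finite extension $K$ of the fraction field of $R$. The integral closure $R'$ of $R$ in $K$ is a discrete valuation ring with residue field $k$. Extend the line bundle to the regular stack $\calU_{R'}$ by Lemma \ref{lemma:extend}, and restrict it to the closed fiber.
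\end{proof}

\section{The order of the gerbe} \label{sec:gerbes}

Write $Z = \prod_i \mu_{n_i}$ with $n_i \geq 0$, where $\mu_0 := \Gm$. The projections $\chi_i$ generate $\Hom(Z, \Gm)$, and those with $n_i > 0$ generate $\Hom(Z/Z^0, \Gm)$.

\begin{lemma} \label{lemma:gerbe}
Let $U \subseteq \frakM_G^{d,\regstab}$ be open and non-empty, and let $n \geq 1$. Then $n \psi_G^d|_U = 0$ if and only if $\pi^{-1}(U)$ carries, for each $i$, a line bundle $\calL_i$ of weight $n \chi_i$ with $\calL_i^{\otimes n_i}$ trivial.
\end{lemma}
\begin{proof}
The class $n \psi_G^d$ is the image of $\psi_G^d$ under $n: Z \to Z$. It vanishes on $U$ if and only if some morphism from $\pi^{-1}(U)$ to the trivial gerbe $BZ \times U$ induces $n$ on bands \cite[IV.3.1.5 and IV.3.4.2]{giraud}. Such a morphism is a $Z$-torsor over $\pi^{-1}(U)$ on which each automorphism $z \in Z$ acts as $z^n$. Now a $\Gm$-torsor is a line bundle, and for $n_i > 0$, a $\mu_{n_i}$-torsor is a line bundle with a trivialization of its $n_i$-th power.
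\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
If $n \psi_G^d$ vanishes at the generic point, then it vanishes on some open $U \neq \emptyset$. The bundles $\calL_i$ of Lemma \ref{lemma:gerbe} extend to $\calM_G^d$ by Lemma \ref{lemma:extend}. So all $n \chi_i$ lie in $\Gamma$ by Proposition \ref{prop:weights}, and $n$ kills $\coker(\ev_G^d)$ by Lemma \ref{lemma:Gamma}.

Conversely, let $n$ kill $\coker(\ev_G^d)$. The same two results provide line bundles $\calL_i$ of weight $n \chi_i$ on $\calM_G^d$. The powers $\calL_i^{\otimes n_i}$ have weight zero, so they descend along $\pi$, and become trivial over a small open $U \neq \emptyset$. Lemma \ref{lemma:gerbe} gives $n \psi_G^d|_U = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By Theorem \ref{thm:rs}.ii and Lemma \ref{lemma:extend}, restriction identifies $\Pic(\calM_G^d)$ with $\Pic(\calM_G^{d,\regstab})$.

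Suppose $n \psi_G^d = 0$. Then $n$ kills $\coker(\ev_G^d)$ by Theorem \ref{thm:generic}. For $n_i > 0$, the bundle $\calL_i$ of Lemma \ref{lemma:gerbe} is torsion in $\Pic(\calM_G^d)$. Hence $w_{\delta}(\calL_i)$ vanishes in the torsion-free group $\Hom(T, \Gm)$, and so does its restriction $n \chi_i$ to $Z$. Thus $n$ kills $\Hom(Z/Z^0, \Gm)$.

Conversely, let $n$ kill both groups. For $n_i > 0$, take $\calL_i := \calO$. For $n_i = 0$, take any line bundle of weight $n \chi_i$, which exists as in the previous proof. Then Lemma \ref{lemma:gerbe} gives $n \psi_G^d = 0$.
\end{proof}

\begin{remark}
The bounds $g \geq 3$ and $g \geq 4$ served only to find a regularly stable bundle and to prove Theorem \ref{thm:rs}.ii. The extensions to smaller genus in characteristic $0$, which \cite[Section 6]{BH} derives from \cite[Theorem II.6]{Fa93}, therefore follow here in the same way.
\end{remark}

\begin{thebibliography}{99}

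\bibitem{ACV}
D.~Abramovich, A.~Corti, and A.~Vistoli.
Twisted bundles and admissible covers.
\emph{Comm. Algebra}, 31:3547--3618, 2003.

\bibitem{Al}
J.~Alper.
Adequate moduli spaces and geometrically reductive group schemes.
\emph{Algebr. Geom.}, 1:489--531, 2014.

\bibitem{SGA4}
M.~Artin, A.~Grothendieck, and J.-L. Verdier.
\emph{SGA 4: Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 3.}
Lecture Notes in Mathematics 305, Springer, 1973.

\bibitem{BBNN}
V.~Balaji, I.~Biswas, D.S. Nagaraj, and P.E. Newstead.
Universal families on moduli spaces of principal bundles on curves.
\emph{Int. Math. Res. Not.}, Article ID 80641, 2006.

\bibitem{pic}
I.~Biswas and N.~Hoffmann.
The line bundles on moduli stacks of principal bundles on a curve.
\emph{Documenta Math.}, 15:35--72, 2010.

\bibitem{BH}
I.~Biswas and N.~Hoffmann.
Poincar\'e families of $G$-bundles on a curve.
\emph{Math. Ann.}, 352:133--154, 2012. arXiv:1001.2123.

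\bibitem{BS}
R.~Bott and H.~Samelson.
Applications of the theory of Morse to symmetric spaces.
\emph{Amer. J. Math.}, 80:964--1029, 1958.

\bibitem{BKPW}
A.~Braverman, D.~Kazhdan, A.~Polishchuk, and K.F. Wong.
Hecke operators for curves over non-archimedean local fields and related finite rings.
arXiv:2305.09595.

\bibitem{DS}
V.G. Drinfeld and C.~Simpson.
$B$-structures on $G$-bundles and local triviality.
\emph{Math. Res. Lett.}, 2:823--829, 1995.

\bibitem{Fa93}
G.~Faltings.
Stable $G$-bundles and projective connections.
\emph{J. Algebraic Geom.}, 2:507--568, 1993.

\bibitem{Fa03}
G.~Faltings.
Algebraic loop groups and moduli spaces of bundles.
\emph{J. Eur. Math. Soc.}, 5:41--68, 2003.

\bibitem{Fa09}
G.~Faltings.
Theta functions on moduli spaces of $G$-bundles.
\emph{J. Algebraic Geom.}, 18:309--369, 2009.

\bibitem{FV1}
R.~Fringuelli and F.~Viviani.
The Picard group of the universal moduli stack of principal bundles on pointed smooth curves.
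arXiv:2002.07494.

\bibitem{FV3}
R.~Fringuelli and F.~Viviani.
The line bundles on the moduli stack of principal bundles on families of curves.
arXiv:2401.02204.

\bibitem{giraud}
J.~Giraud.
\emph{Cohomologie non ab\'elienne.}
Grundlehren 179, Springer, 1971.

\bibitem{GLSS}
T.L. G\'omez, A.~Langer, A.H.W. Schmitt, and I.~Sols.
Moduli spaces for principal bundles in arbitrary characteristic.
\emph{Adv. Math.}, 219:1177--1245, 2008.

\bibitem{GLSS2}
T.L. G\'omez, A.~Langer, A.H.W. Schmitt, and I.~Sols.
Moduli spaces for principal bundles in large characteristic.
In \emph{Teichm\"uller Theory and Moduli Problems}, Ramanujan Math. Soc. Lecture Notes 10, pages 281--371, 2010.

\bibitem{SGA1}
A.~Grothendieck.
\emph{SGA 1: Rev\^etements \'etales et groupe fondamental.}
Lecture Notes in Mathematics 224, Springer, 1971.

\bibitem{pi0}
N.~Hoffmann.
On moduli stacks of $G$-bundles over a curve.
In \emph{Affine Flag Manifolds and Principal Bundles}, Trends in Mathematics, Birkh\"auser, 2010.

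\bibitem{LMB}
G.~Laumon and L.~Moret-Bailly.
\emph{Champs alg\'ebriques.}
Ergebnisse 39, Springer, 2000.

\bibitem{Mi}
J.S. Milne.
Jacobian varieties.
In \emph{Arithmetic Geometry}, pages 167--212. Springer, 1986.

\bibitem{Mu}
D.~Mumford.
\emph{Abelian Varieties.}
Oxford University Press, 1970.

\bibitem{NR}
M.S. Narasimhan and S.~Ramanan.
Geometry of Hecke cycles I.
In \emph{C.P. Ramanujam, a Tribute}, pages 291--345. Springer, 1978.

\bibitem{Ne}
P.E. Newstead.
A nonexistence theorem for families of stable bundles.
\emph{J. London Math. Soc. (2)}, 6:259--266, 1973.

\bibitem{Ra}
S.~Ramanan.
The moduli spaces of vector bundles over an algebraic curve.
\emph{Math. Ann.}, 200:69--84, 1973.

\bibitem{Te}
C.~Teleman.
Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve.
\emph{Invent. Math.}, 134:1--57, 1998.

\end{thebibliography}
\end{document}
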